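# Three Generations and the Range of the Hypercharge Normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the hypercharge normalization $k_1$ can be in smooth heterotic compactifications with $SU(3)_c\times SU(2)_L$ at level one and a matter parity inherited from ten dimensions. The minimum is $7/6$. It is attained by an explicit supersymmetric $Spin(32)/Z_2$ model with three generations, one pair of Higgs doublets, no chiral exotics and no five-branes. The same background realizes a dense set of values in $[7/6,\infty)$. Without matter parity we prove $k_1\ge 23/21$. We also show that the general bound $k_1\geq 1$ is never saturated by a supersymmetric three generation model, whatever its construction or Kac-Moody levels.

## 1. Introduction

Heterotic model building now offers large samples of vacua with the chiral spectrum of the standard model, on orbifolds and on Calabi-Yau manifolds with line bundles [1,2]. Almost all of them have $k_1\ge 5/3$, the $SU(5)$ value. Smaller values are of interest because they can reconcile the measured gauge couplings with unification at the string scale [3]. The general restriction is Schellekens' bound $k_1\ge1$ [4].

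Three generation models below $5/3$ were first obtained by Chaudhuri, Hockney and Lykken [5], who reached $k_1=35/24$. We know of no lower value in a supersymmetric three generation vacuum without chiral exotics. Dienes, Faraggi and March-Russell proved $k_1\geq 5/3$ for a class of free field models and listed embeddings outside that class [6]. Giedt found values below $5/3$ in $Z_3$ orbifolds, asking that the standard model fields be accommodated in the spectrum [7]. The orbifold survey [1], which required vectorlike exotics, found none. For nonstandard embeddings in smooth $E_8\times E_8$ compactifications there are no-go results [8].

The work closest to ours is that of Abe et al. [9]. They used a hypercharge of the type familiar from intersecting branes [10] in $SO(32)$ flux configurations on a torus, and one of their examples has $k_1=7/6$. Supersymmetry is assumed there to be restored by scalar vevs. As we explain in section 2.1, a chiral flux configuration on a torus cannot be completed to a supersymmetric tree level solution. The supersymmetric Calabi-Yau models of Otsuka and Takemoto [11] have $k_1=5/3$ in our conventions.

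In this paper we establish three results. By a *geometric* vacuum we mean a compactification of either supersymmetric heterotic string on a smooth manifold, with any gauge bundle, in which the standard model fields descend from the ten-dimensional vector multiplet.

**(I)** Every $N=1$ heterotic conformal field theory solution with three generations has $k_1>1$.

**(II)** A geometric vacuum with $k_3=k_2=1$ that contains a generation has $k_1\ge 23/21$. If an element of the ten-dimensional gauge group acts as matter parity, then $k_1\ge 7/6$.

**(III)** The second bound is sharp. There is a supersymmetric geometric vacuum with such a parity, three generations and no chiral exotics, in which $k_1=7/6+18\eta^2$ for any rational $\eta$, including $\eta=0$.

Unlike the solutions of [5], our background is not exactly solvable. It is a vacuum in the sense customary for Calabi-Yau compactifications, recalled below, and we do not analyze worldsheet instantons.

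## 2. Review of Construction

### 2.1 Line Bundle Backgrounds

Let $X$ be a simply connected Calabi-Yau threefold with Kähler class $J$. An abelian $SO(32)$ background is specified by sixteen line bundles, which we identify with their first Chern classes $L_1,\dots,L_{16}$. In the absence of five-branes, the conditions for supersymmetry, the Bianchi identity and the absence of global anomalies are [11,12]

$$\int_X L_I J^2=0,\qquad \sum_I L_I^2=-2c_2(X),\qquad \sum_I L_I\in 2H^2(X,\mathbb Z).\tag{2.1}$$

Each root $\alpha=\pm\epsilon_I\pm\epsilon_K$ determines a line bundle $L_\alpha=\pm L_I\pm L_K$. If $L_\alpha$ is trivial, $\alpha$ is a root of the four-dimensional gauge group. The number of left-handed chiral multiplets of weight $\alpha$ is

$$N(\alpha)=h^1(X,L_\alpha).\tag{2.2}$$

An abelian generator $t=(t_1,\dots,t_{16})$ escapes a Green-Schwarz mass precisely when [11,12]

$$\sum_I t_IL_I=0,\qquad \sum_I t_I\int_XL_I^3=0.\tag{2.3}$$

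Small corrections to the D terms of the massive $U(1)$'s can be absorbed by a shift of $J$. Indeed, the variation of $\int LJ^2$ is $2\int LJ\,\delta J$, and this pairing is nondegenerate by the hard Lefschetz theorem.

Curvature is essential. A supersymmetric connection on a gauge bundle $V$ has $\int J\,{\rm ch}_2(V)\le0$, with equality only if it is flat. On a torus the Bianchi identity gives the opposite inequality, with or without five-branes. The bundle is then flat and the spectrum is not chiral. Vevs of charged scalars do not change the topology of $V$, so they cannot evade this argument.

### 2.2 The Manifold

Let $S$ be the del Pezzo surface obtained by blowing up five general points of $\mathbb P^2$. Its second cohomology has an orthogonal basis $\ell,E_1,\dots,E_5$ with $\ell^2=1$ and $E_i^2=-1$. We write

$$\kappa=3\ell-\sum_iE_i,\qquad f=\ell-E_1,\qquad \kappa^2=4,\quad \kappa\cdot f=2,\quad f^2=0 .$$

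The anticanonical class $\kappa$ is very ample and $f$ is nef. We call $\kappa\cdot a$ the degree of a class $a$.

Let $S'$ be a second copy of $S$, and let $X\subset S\times S'$ be a smooth hypersurface of class $\kappa+\kappa'$. By the Lefschetz hyperplane theorem, $X$ is a simply connected Calabi-Yau threefold with $H^2(X)=H^2(S)\oplus H^2(S')$. An integral class in $H^4(X)$ is determined by its pairing with these divisors.

Let $p,p'$ be the point classes of the two surfaces. Adjunction gives $c_2(X)=8p+8p'+\kappa\kappa'$. Its pairing with $a\in H^2(S)$ is $(8+4)\,\kappa\cdot a$, and similarly for $S'$. Hence

$$c_2(X)=12(p+p').\tag{2.4}$$

For the Kähler class we take a large multiple of

$$J=j+j',\qquad j=12(\kappa+4f),\qquad j'=5(\kappa'+3f').\tag{2.5}$$

Here $j\cdot\kappa=144$, $j^2=2880$, $j'\cdot\kappa'=50$ and $j'^2=400$. For $a\in H^2(S)$ and $a'\in H^2(S')$ we obtain

$$\begin{aligned}\int_XaJ^2&=2(a\cdot j)(j'\cdot\kappa')+(a\cdot\kappa)\,j'^2=1600\;a\cdot(\kappa+3f),\\ \int_Xa'J^2&=2(a'\cdot j')(j\cdot\kappa)+(a'\cdot\kappa')\,j^2=4320\;a'\cdot(\kappa'+f').\end{aligned}\tag{2.6}$$

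We will pull back each $L_I$ from one of the two surfaces. The first two conditions in (2.1) then separate. The classes on $S$ must be orthogonal to $\kappa+3f$, and those on $S'$ to $\kappa'+f'$. On each surface their squares must add up to $-24$.

### 2.3 Counting Massless States

Let $a$ and $a'$ be nonzero classes obeying these orthogonality conditions. On either surface define

$$n(a)=-1-\tfrac12\,(a^2+\kappa\cdot a).\tag{2.7}$$

We show in the appendix that

$$h^1(X,a)=n(a),\qquad h^1(X,a')=n(a'),\tag{2.8}$$

and that there is an exact sequence

$$0\to H^1(X,a+a')\to \mathbb C^{\,n(-a)\,n(-a')}\to\mathbb C^{\,n(a)\,n(a')}.\tag{2.9}$$

In every case we need, one of the last two spaces vanishes. These formulas therefore give the full charged spectrum, including vectorlike pairs.

## 3. General Aspects of Model Building

We normalize hypercharge so that $Y(e^c)=1$. It contributes $Y^2/k_1$ to the conformal dimension of a state, and at tree level $k_3g_3^2=k_2g_2^2=k_1g_1^2$. This is the $k_1$ of [5].

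### 3.1 The Endpoint $k_1=1$

A massless $e^c$ requires $k_1\geq1$ [4]. We now exclude equality.

Recall the structure of an $N=1$ solution [13]. The internal theory is unitary and has a right-moving $N=2$ algebra with $\bar c=9$, whose $U(1)$ current $J_R$ has level 3. Neveu-Schwarz operators of $J_R$ charge $r$ satisfy

$$\bar h\ge |r|/2,\qquad h-\bar h\in\mathbb Z+r/2.\tag{3.1}$$

Massless left-handed matter multiplets correspond to operators with $(h,\bar h,r)=(1,\frac12,1)$.

Suppose $k_1=1$, and bosonize hypercharge so that an operator of charge $Y$ contains the factor $e^{i\sqrt2Y\phi}$. Three orthonormal $e^c$ operators take the form

$$e_i=e^{i\sqrt2\phi(z)}\psi_i,\qquad i=1,2,3 .$$

The $\psi_i$ have dimensions $(0,\frac12)$ and are therefore antiholomorphic. The exponentials contribute integer powers of $z$ to $e_ie_j$ and $e_ie_j^\dagger$. By (3.1), $\psi_i\psi_j$ is then nonsingular, and the only singular term in $\psi_i\psi_j^\dagger$ is $\delta_{ij}/\bar z$.

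Thus the $\psi_i$ are three free complex fermions, $\psi_i=e^{i\sigma_i}$, with number currents $J_i$ of level one. Each $\psi_i$ has $r=1$, so the two point coefficient of $J_R$ with $J_i$ is 1. The norm of $J_R-\sum_iJ_i$ is $3-6+3=0$, and hence

$$J_R=J_1+J_2+J_3 .\tag{3.2}$$

Now choose a $u^c$ operator with definite $J_i$ charges $m_i$. By (3.2), $m_1+m_2+m_3=1$. Since $e_i$ is a pure exponential of free bosons, its product with this operator begins with a nonzero term $z^{2Y}\bar z^{\,m_i}\mathcal O_i$. Here $Y=-2/3$, and $\mathcal O_i$ has

$$(h,\bar h,r)=(2+2Y,\;1+m_i,\;2).$$

The two conditions (3.1) give $m_i\ge0$ and $m_i\in-\frac43+\mathbb Z$. So each $m_i\ge\frac23$, and their sum is at least 2. This contradiction proves (I). The levels $k_2$ and $k_3$ played no role.

### 3.2 Gauge Embedding

In a geometric vacuum the standard model group lies in $G=E_8\times E_8$ or $Spin(32)/Z_2$. Choose a maximal torus of $G$ containing that of the standard model. Every quark or lepton weight is the restriction of a root of $G$. Roots have norm 2 and integer inner products.

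Hypercharge is a vector $y$ orthogonal to the color and weak Cartan subalgebras, with $k_1=2y^2$. For any nonzero vector $w$,

$$k_1\ge 2\,(y\cdot w)^2/w^2 .\tag{3.3}$$

Pick roots representing $Q,u^c,d^c,e^c$, with color weights $\omega,-\omega,-\omega,0$. Let $q,u,d,e$ be their components orthogonal to color and weak isospin. At level one a triplet weight has norm $2/3$ and a doublet weight has norm $1/2$. Therefore

$$q^2=\tfrac56,\qquad u^2=d^2=\tfrac43,\qquad e^2=2,\qquad y\cdot(q,u,d,e)=(\tfrac16,-\tfrac23,\tfrac13,1).$$

Integrality of the root products and the Schwarz inequality give

$$e\cdot q,\ e\cdot u,\ e\cdot d\in\{0,\pm1\},\qquad q\cdot u\in\{-\tfrac13,\tfrac23\},\qquad u\cdot d\in\{-\tfrac23,\tfrac13,\tfrac43\}.\tag{3.4}$$

If $e\cdot q=1$, take $w=e-q$. Then $w^2=y\cdot w=5/6$, so $k_1\ge5/3$. Otherwise take $w=3e+q-u$, for which $y\cdot w=23/6$ and

$$w^2=\tfrac{121}6+6\,e\cdot q-6\,e\cdot u-2\,q\cdot u\le\tfrac{161}6 .$$

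Equation (3.3) then gives $k_1\ge 23/21$. This is the first half of (II).

### 3.3 Matter Parity

The usual protection against rapid proton decay is matter parity, for example as a subgroup of $U(1)_{B-L}$. Suppose an element $P\in G$ commutes with the background and with the standard model group, and acts as $-1$ on $u^c$, $d^c$ and $e^c$. We allow $P$ to lie in a $U(1)$ with a Green-Schwarz mass.

In a compact connected group, a torus and an element commuting with it lie in a common maximal torus. We may therefore choose the roots of section 3.2 so that those of $u^c,d^c,e^c$ are all odd under $P$. The sum of two odd roots is even, so

$$d\neq u+e.\tag{3.5}$$

There are three cases.

- If $e\cdot u\ge0$, take $w=e-u$. Then $w^2\le10/3$ and $y\cdot w=5/3$, so $k_1\ge5/3$.
- If $e\cdot d\le0$, take $w=2e+d$. Then $w^2\le28/3$ and $y\cdot w=7/3$, so $k_1\ge7/6$.
- Otherwise $e\cdot u=-1$ and $e\cdot d=1$, so that $(d-u-e)^2=\frac23-2\,u\cdot d$. This is positive by (3.5), and (3.4) forces $u\cdot d=-\frac23$. Take $w=2e-u-d$. Then $w^2=28/3$ and $y\cdot w=7/3$, so $k_1\ge7/6$.

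This completes the proof of (II). Equivalently, the tree level weak mixing angle obeys $\sin^2\theta_W\le 6/13$.

### 3.4 Fractional Charge

A known argument [4,6] singles out the same number without reference to geometry. At level one, the vector $x=y+T_3-\omega$ measures the fractional part of the electric charge of color singlets. Its norm is $x^2=k_1/2+7/6$.

Suppose all string states have $x$ charges in $\frac1M\mathbb Z$. The operator generating spectral flow by $Mx$ is then local with respect to all fields. By modular invariance it belongs to the theory and has integer spin $m=M^2x^2/2$. Hence

$$k_1=\frac{4m}{M^2}-\frac73 .\tag{3.6}$$

For $M=1,2,3,4$ the smallest solutions with $k_1\ge1$ are $5/3$, $5/3$, $11/9$ and $7/6$. No level one heterotic vacuum, exactly solvable or not, can go below $7/6$ with $M\le4$.

## 4. Models

On $S$ take the classes

$$A=2\ell-3E_1,\qquad C=E_1-E_2-E_3-E_4-E_5,\qquad D=-A-C,$$

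and on $S'$ take

$$W=\ell'-2E_1',\qquad \rho_1=E_2'-E_3',\qquad\rho_2=E_3'-E_4',\qquad\rho_3=E_4'-E_2'.$$

Their invariants, each computed on its own surface, are as follows.

| class $a$ | $a^2$ | $\kappa\cdot a$ | $f\cdot a$ | $n(a)$ | $n(-a)$ |
|---|---|---|---|---|---|
| $A$ | −5 | 3 | −1 | 0 | 3 |
| $C$ | −5 | −3 | 1 | 3 | 0 |
| $D$ | −4 | 0 | 0 | 1 | 1 |
| $W$ | −3 | 1 | −1 | 0 | 1 |
| $\rho_i$ | −2 | 0 | 0 | 0 | 0 |

We also have $A\cdot C=3$, $A\cdot D=C\cdot D=2$, $W\cdot\rho_i=0$, and $\rho_i\cdot\rho_j=1$ for $i\ne j$. The background is

$$(L_I)=(A,A,A;\ W,W;\ C;\ D;\ \rho_1,\rho_1,\rho_1;\ \rho_2,\rho_2,\rho_2;\ \rho_3,\rho_3,\rho_3).\tag{4.1}$$

The classes $A,C,D$ are orthogonal to $\kappa+3f$, and $W,\rho_i$ are orthogonal to $\kappa'+f'$. By (2.6) the background is supersymmetric. The squares add up to

$$3(-5)-5-4=-24\ \text{ on }S,\qquad 2(-3)+9(-2)=-24\ \text{ on }S',$$

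so the Bianchi identity holds by (2.4). Finally, $\sum_IL_I=2A+2W$ is even. All of (2.1) is satisfied.

The commutant of the background has the Lie algebra of $U(3)\times U(2)\times U(1)^2\times U(3)^3$. The first two factors contain $SU(3)_c$ and $SU(2)_L$ at level one.

### 4.1 Hypercharge and $k_1$

Each $L_I$ comes from a surface, so $L_I^3=0$ and only the first condition in (2.3) matters. The linear relations among the seven classes are generated by $A+C+D=0$ and $\rho_1+\rho_2+\rho_3=0$. Exactly two abelian generators therefore stay massless:

$$y_0=(\tfrac16,\tfrac16,\tfrac16;\,0,0;\,\tfrac12;\,\tfrac12;\,0^9),\qquad z=(0^7;\,1^9).\tag{4.2}$$

The vector $y_0$ is the embedding used in [9,10]. As in [5], a model is defined by selecting hypercharge among the massless $U(1)$'s. We take $y=y_0+\eta z$ with $\eta$ rational. Then

$$k_1=2y^2=\tfrac76+18\eta^2 .\tag{4.3}$$

These values are dense in $[7/6,\infty)$. For instance, $\eta=1/9$ and $\eta=1/8$ give $25/18$ and $139/96$, near the values favored by gauge coupling unification [3,6].

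We also define

$$B-L=(\tfrac13,\tfrac13,\tfrac13;\,0,0;\,1;\,0;\,0^9),\qquad P=e^{3\pi i(B-L)}.\tag{4.4}$$

The corresponding gauge boson is massive, and $B-L$ survives as a perturbative global symmetry.

### 4.2 Three Generations

Write $\epsilon_a$ for the three color directions, $\epsilon_w$ for the two weak directions, and $\epsilon_6,\epsilon_7$ for those carrying $C$ and $D$. Let $\epsilon_{(i)}$ be any of the three directions carrying $\rho_i$.

Consider first the roots whose bundle involves both surfaces. They have $L_\alpha=a+a'$ with $a\in\{\pm A,\pm C,\pm D\}$ and $a'\in\{\pm W,\pm\rho_i\}$. Since $n(W)=n(\pm\rho_i)=0$ and $n(-W)=1$, the sequence (2.9) gives

$$h^1(X,a+W)=n(-a),\qquad h^1(X,a-W)=0,\qquad h^1(X,a\pm\rho_i)=0.\tag{4.5}$$

The choice $a=A$ yields three quark doublets, and $a=-C$ yields three lepton doublets. The choices $a=\pm D$ yield one $H_u$ and one $H_d$. The other two choices give nothing. The last equation shows that no massless colored state is charged under the hidden group.

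Every remaining root has a bundle pulled back from a single surface, and is counted by (2.7) and (2.8). For example, the only root with the quantum numbers of $e^c$ at $\eta=0$ is $\epsilon_6+\epsilon_7$. Its bundle is $C+D=-A$, so its multiplicity is $n(-A)=3$.

Table 1 gives the complete result. The fields charged under the standard model are:

- three generations $Q,u^c,d^c,L,e^c$, with the usual $B-L$ and odd under $P$;
- one pair $H_u,H_d$, even under $P$;
- one vectorlike pair of type $(\bar3,1)_{-2/3}$ and twenty of type $(\bar3,1)_{1/3}$;
- for each hidden $SU(3)_i$, three vectorlike pairs of type $(1,2;3_i)_{\eta}$ and three of type $(1,1;\bar3_i)_{2\eta}$.

In particular, there are $7+10+6=23$ fields $(\bar 3,1)_{1/3}$ against $4+4+12=20$ conjugates. The three copies of $(1,2;3_i)_\eta$ consist of one from $\epsilon_w+\epsilon_{(i)}$ and two from $-\epsilon_w+\epsilon_{(i)}$, and their conjugates arise in the same way.

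For every $\eta$, the net chiral spectrum is exactly three generations. This proves (III).

### 4.3 The Model with $k_1=7/6$

At $\eta=0$ the vector $x$ of section 3.4 has seven entries $\pm\frac12$ and nine zeros. Its products with the $Spin(32)/Z_2$ lattice lie in $\frac14\mathbb Z$. The model therefore saturates the bound of section 3.4 as well as that of section 3.3.

Here the freedom in choosing hypercharge can be removed by breaking the hidden $U(3)^3$. The bifundamentals and antisymmetric tensors of this group are standard model singlets and occur in conjugate pairs. Giving conjugate vevs to the two members of each pair solves the D terms.

These directions are also F flat. They are first order deformations of the rank 18 orthogonal bundle on $S'$. The obstructions lie in $H^2$ of its adjoint bundle on $S'$, which vanishes by the appendix. The deformed bundles exist on $S'$ and pull back to holomorphic bundles on $X$.

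There are two copies each of $(3_1,\bar3_2)$ and $(3_2,\bar3_3)$. Set one copy of each proportional to the unit matrix, leaving the diagonal $U(3)$. Generic values of the other two leave only its center, which an antisymmetric tensor breaks to a finite group. The massless gauge algebra is then exactly that of $SU(3)_c\times SU(2)_L\times U(1)_Y$. The chiral spectrum is unchanged, and $k_1=7/6$.

The model is not realistic as it stands. It has many vectorlike exotics, including 54 weak doublets of zero hypercharge. The Yukawa couplings need one insertion of a singlet of weight $-\epsilon_4-\epsilon_5$. Six such singlets are present, but we have not computed their couplings.

## 5. Conclusions

For geometric heterotic vacua at level one with matter parity, the range of $k_1$ is now known. Its minimum is $7/6$, and supersymmetric three generation models without chiral exotics are dense above it. This lowers the value $35/24$ of [5], and shows that no further improvement is possible in this class.

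Two intervals remain open. A geometric model with $23/21\le k_1<7/6$ would need $d=u+e$, and so could not inherit matter parity from the gauge group. We have neither constructed nor excluded such a model. A level one model with $1<k_1<23/21$ would have to be non-geometric in our sense. It would also be useful to find an exactly solvable realization of $k_1=7/6$.

## Appendix A. Details of the Cohomology

We combine the Koszul sequence with the Künneth formula, as was done for a different product of del Pezzo surfaces in [14].

Let $a\neq0$ be a class on $S$ orthogonal to an ample class $v$. A nonzero effective divisor has positive product with $v$, so $h^0(S,a)=0$. Serre duality gives $h^2(S,a)=h^0(S,-\kappa-a)$, which vanishes because $(-\kappa-a)\cdot v<0$. This second vanishing also holds for $a=0$, as needed in section 4.3.

Riemann-Roch gives $\chi(S,a)=1+\frac12(a^2+\kappa\cdot a)$, so $h^1(S,a)=n(a)$. By Serre duality, $a-\kappa$ also has cohomology only in degree one, of dimension $n(-a)$. The same statements hold on $S'$.

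For a line bundle $L$ on $S\times S'$, consider

$$0\to \mathcal O(L-\kappa-\kappa')\to\mathcal O(L)\to\mathcal O_X(L)\to0 .\tag{A.1}$$

First let $L=a$. The trivial bundle on $S'$ has only $H^0=\mathbb C$, and $-\kappa'$ has only $H^2=\mathbb C$. The middle term of (A.1) therefore has cohomology only in degree one, of dimension $n(a)$. The left term has cohomology only in degree three. The long exact sequence gives (2.8).

Now let $L=a+a'$ with both classes nonzero. The left and middle terms have cohomology only in degree two, of dimensions $n(-a)n(-a')$ and $n(a)n(a')$. The long exact sequence gives (2.9).

## Table 1

Charged massless chiral multiplets of the background (4.1). Representations refer to the root $\alpha$, with hypercharge as a subscript, and $N(-\alpha)$ counts the conjugates. The square and degree are listed when $L_\alpha$ comes from one surface. In the last row $i<j$. All other roots give no chiral multiplets, by (4.5), by $n(\pm\rho_i)=0$, or by $h^1(X,\mathcal O)=0$.

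| root $\alpha$ | representation | $B-L$ | $L_\alpha$ | square, degree | $N(\alpha)$ | $N(-\alpha)$ |
|---|---|---|---|---|---|---|
| $\epsilon_a+\epsilon_w$ | $Q$: $(3,2)_{1/6}$ | 1/3 | $A+W$ | | 3 | 0 |
| $\epsilon_w-\epsilon_6$ | $L$: $(1,2)_{-1/2}$ | −1 | $W-C$ | | 3 | 0 |
| $\epsilon_w+\epsilon_7$ | $H_u$: $(1,2)_{1/2}$ | 0 | $W+D$ | | 1 | 0 |
| $\epsilon_w-\epsilon_7$ | $H_d$: $(1,2)_{-1/2}$ | 0 | $W-D$ | | 1 | 0 |
| $-\epsilon_a-\epsilon_7$ | $u^c$: $(\bar3,1)_{-2/3}$ | −1/3 | $C$ | −5, −3 | 3 | 0 |
| $-\epsilon_a+\epsilon_7$ | $d^c$: $(\bar3,1)_{1/3}$ | −1/3 | $D-A$ | −13, −3 | 7 | 4 |
| $\epsilon_6+\epsilon_7$ | $e^c$: $(1,1)_1$ | 1 | $-A$ | −5, −3 | 3 | 0 |
| $\epsilon_6-\epsilon_7$ | $\nu^c$: $(1,1)_0$ | 1 | $C-D$ | −13, −3 | 7 | 4 |
| $-\epsilon_a-\epsilon_6$ | $(\bar3,1)_{-2/3}$ | −4/3 | $D$ | −4, 0 | 1 | 1 |
| $-\epsilon_a+\epsilon_6$ | $(\bar3,1)_{1/3}$ | 2/3 | $C-A$ | −16, −6 | 10 | 4 |
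| $\epsilon_a+\epsilon_{a'}$ | $(\bar3,1)_{1/3}$ | 2/3 | $2A$ | −20, 6 | 6 | 12 |
| $\epsilon_4+\epsilon_5$ | $(1,1)_0$ | 0 | $2W$ | −12, 2 | 4 | 6 |
| $\epsilon_w+\epsilon_{(i)}$ | $(1,2;3_i)_\eta$ | 0 | $W+\rho_i$ | −5, 1 | 1 | 2 |
| $\epsilon_w-\epsilon_{(i)}$ | $(1,2;\bar3_i)_{-\eta}$ | 0 | $W-\rho_i$ | −5, 1 | 1 | 2 |
| $\epsilon_{(i)}+\epsilon'_{(i)}$ | $(1,1;\bar3_i)_{2\eta}$ | 0 | $2\rho_i$ | −8, 0 | 3 | 3 |
| $\epsilon_{(i)}-\epsilon_{(j)}$ | $(1,1;3_i,\bar3_j)_0$ | 0 | $\rho_i-\rho_j$ | −6, 0 | 2 | 2 |
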